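\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\projdim}{projdim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\sA}{\mathscr A}
\newcommand{\sH}{\mathscr H}
\newcommand{\oL}{\mathsf L}
\newcommand{\oR}{\mathsf R}
\newcommand{\oD}{\mathsf D}

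\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{section}

\title{Asymptotic Prime Divisors of Ext Characterize Complete Intersection Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Ghosh and Puthenpurakal proved that, for finitely generated modules $M,N$ and an ideal $I$ over a local complete intersection ring $A$, the set
\[
 \bigcup_{n\ge1}\bigcup_{i\ge0}\Ass_A\big(\Ext_A^i(M,N/I^nN)\big)
\]
is finite, and that its terms eventually depend only on the parity of $i$. We extend this theorem to arbitrary Noetherian rings, on the locus where $M$ has finite complete intersection dimension, and we prove a converse. If the finiteness holds for all modules over an excellent local ring, then the non-complete-intersection locus of that ring has dimension at most $3$. An arbitrary Noetherian ring $R$ is locally a complete intersection if and only if the finiteness holds over $R[X_1,X_2,X_3]$; for local $R$ one may use $R[[X_1,\dots,X_4]]$ instead. The dimension bound and both numbers of variables are optimal.

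\medskip\noindent
\emph{Key words and phrases.} Associated primes; Ext; complete intersection rings; complete intersection dimension; homotopy Lie algebra.
\end{abstract}

\section{Introduction}

In this article a \emph{ring} is commutative and Noetherian, while an \emph{algebra} need not be either. Let $A$ be a ring, $I$ an ideal, and $M,N$ finitely generated $A$-modules.

By a theorem of M.~Brodmann \cite{Bro79}, the sets $\Ass_A(N/I^nN)$ are eventually constant. L.~Melkersson and P.~Schenzel \cite{MS93} carried this over to a fixed Tor functor, and D.~Katz and E.~West \cite[Corollary~3.5]{KW04} showed that $\Ass_A(\Ext^i_A(M,N/I^nN))$ is eventually constant in $n$ for each fixed $i$. To let $i$ vary as well, put
\[
 \sA(M,N):=\bigcup_{i\ge0}\Ass_A\big(\Ext^i_A(M,N)\big),\qquad
 \sA(M,N;I):=\bigcup_{n\ge1}\sA(M,N/I^nN).
\]
W.~V.~Vasconcelos \cite{Vas98} asked whether $\sA(M,A)$ is finite, and T.~J.~Puthenpurakal \cite{Put13} asked the same about $\sA(M,N;I)$. Consider two properties which $A$ may have.
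\begin{enumerate}
 \item[(P1)] $\sA(M,N)$ is finite for all $M$ and $N$.
 \item[(P2)] For all $M$, $N$ and $I$, the set $\sA(M,N;I)$ is finite, and for $n,i\gg0$ the set $\Ass_A(\Ext^i_A(M,N/I^nN))$ depends only on the parity of $i$.
\end{enumerate}
Taking $I=0$ shows that (P2) implies (P1).

The main theorem on prime divisors in D.~Ghosh's thesis \cite[Corollaries~3.2.2 and 3.3.4]{Gho16}, obtained jointly with Puthenpurakal \cite{GP16}, says that local complete intersection rings satisfy (P2). The same is proved there for quotients of regular rings of finite dimension by ideals that are locally generated by regular sequences. Later work on the two-parameter problem treats depth, Bass numbers and certain Tor-modules, again over complete intersections \cite{GMP,MP}. Over general rings, stability is known for one coherent functor at a time \cite{Se,DGPPS}.

Our first result removes all assumptions on the ring.

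\begin{theorem}\label{thm:positive}
Let $A$, $I$, $M$ and $N$ be arbitrary, and let $\mathcal U$ be the set of primes $\fp$ such that the $A_\fp$-module $M_\fp$ has finite complete intersection dimension. Then $\mathcal U\cap\sA(M,N;I)$ is finite, and for $n,i\gg0$ the set $\mathcal U\cap\Ass_A(\Ext^i_A(M,N/I^nN))$ depends only on the parity of $i$. In particular, every locally complete intersection ring satisfies {\rm(P2)}.
\end{theorem}

Our main result goes in the opposite direction. A local ring of dimension one satisfies (P1) trivially, so a converse can only concern primes $\fp$ for which $A/\fp$ is large enough.

\begin{theorem}\label{thm:converse}
Let $A$ be a ring satisfying {\rm(P1)}. Let $\fp$ be a prime ideal such that $A/\fp$ is either
\begin{enumerate}[{\rm(a)}]
 \item excellent, of dimension at least $4$; or
 \item finitely generated over a field or over $\mathbb Z$, of dimension at least $3$.
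\end{enumerate}
Then $A_\fp$ is a complete intersection.
\end{theorem}

Together, the two theorems show that the conclusion of Ghosh and Puthenpurakal characterizes complete intersections. No excellence assumption is needed here.

\begin{theorem}\label{thm:char}
For a ring $R$ the following are equivalent.
\begin{enumerate}[{\rm(1)}]
 \item $R$ is locally a complete intersection.
 \item $R[X_1,\dots,X_d]$ satisfies {\rm(P2)} for every $d\ge0$.
 \item $R[X_1,X_2,X_3]$ satisfies {\rm(P1)}.
\end{enumerate}
If $R$ is local, they are also equivalent to:
\begin{enumerate}
 \item[{\rm(4)}] $R[[X_1,X_2,X_3,X_4]]$ satisfies {\rm(P1)}.
\end{enumerate}
\end{theorem}

For instance, the thesis asks whether $\sA(M,N;I)$ is finite over Gorenstein local rings \cite[Section~7.1]{Gho16}. By Theorem~\ref{thm:char}, \emph{every} Gorenstein local ring that is not a complete intersection gives a negative answer once four variables are adjoined.

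None of the numbers above can be lowered. Let $\delta(A)$ be the supremum of $\dim A/\fp$ over the primes $\fp$ for which $A_\fp$ is not a complete intersection.

\begin{theorem}\label{thm:sharp}
Let $A$ be an excellent local ring.
\begin{enumerate}[{\rm(i)}]
 \item If $\delta(A)\le1$, then all the sets $\sA(M,N;I)$ are finite.
 \item If $\delta(A)\ge4$, then some set $\sA(M,N)$ is infinite.
 \item For each of the values $\delta(A)=2$ and $\delta(A)=3$, both behaviours occur.
\end{enumerate}
For rings finitely generated over a field, the same holds with every value of $\delta(A)$ lowered by one. Moreover, $R=k[\xi,\eta]/(\xi,\eta)^2$, where $k$ is a field, is not a complete intersection, but $R[X_1,X_2]$ and $R[[X_1,X_2,X_3]]$ satisfy {\rm(P1)}.
\end{theorem}

Here is the idea behind Theorem~\ref{thm:converse}. By a theorem of L.~L.~Avramov and S.~Halperin \cite{AH87}, the Ext-algebra of a local ring that is not a complete intersection contains primitive elements $x,y$ with $(\ad y)^jx\ne0$ for all $j$. (B.~Briggs and S.~B.~Iyengar \cite{BI} use the same theorem to detect complete intersections from the cotangent complex.) The equations
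\[
 yv=vy,\qquad yu-t\,uy=vx-xv
\]
have a solution with $v=y^n$ whenever $t^n=1$. For a slightly larger system we show that such a solution does not deform to generic $t$. We then construct $M$ and $N$ for which each failure to deform produces an element of $\sA(M,N)$. Roots of unity are also the source of the infinitely many primes in M.~Katzman's example in local cohomology \cite{Kat02}.

The article is arranged as follows. Section~\ref{sec:positive} proves Theorem~\ref{thm:positive}. Section~\ref{sec:hopf} studies the equations, and Section~\ref{sec:realize} constructs the modules. Theorems~\ref{thm:converse} and \ref{thm:char} are proved in Section~\ref{sec:converse}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}. We end with two questions.

\section{Asymptotic Associated Primes: Finiteness and Stability}\label{sec:positive}

In the setting of Theorem~\ref{thm:positive}, cohomology operators are available only over a flat extension of each local ring. We descend a substitute for them and spread it to a Zariski neighbourhood. In this section a \emph{complex} has finitely generated total cohomology, and $\Ext^\star=\bigoplus_i\Ext^i$.

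\begin{para}[\textbf{Cohomology operators}]\label{para:operators}
Let $(A,\fm,k)$ be local. A \emph{quasi-deformation} is a flat local map $A\to A'=Q/(\mathbf f)$, where $Q$ is local and $\mathbf f=f_1,\dots,f_c$ is a $Q$-regular sequence. Having fixed one, call an $A$-complex $K$ \emph{admissible} if $K'=K\otimes_AA'$ has finite projective dimension over $Q$. Shifts, cones and finite direct sums of admissible complexes are admissible. A module has \emph{finite complete intersection dimension} if it is admissible for some quasi-deformation \cite{AGP97}.

The sequence $\mathbf f$ defines central elements $t_1,\dots,t_c$ of degree $2$ in $\Ext^\star_{A'}(K',K')$. If $K$ is admissible, then $\Ext^\star_{A'}(K',L)$ is finitely generated over $A'[t_1,\dots,t_c]$ for every $A'$-complex $L$; see \cite{Gul74,AS98}.
\end{para}

Part (ii) of the next lemma is the familiar reduction of complexity; compare \cite{AGP97,Ber07}.

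\begin{lemma}\label{lem:descent}
In the setting of {\rm\ref{para:operators}}, let $K$ be admissible, and set $E=\Ext^\star_A(K,K)$.
\begin{enumerate}[{\rm(i)}]
 \item There is a finite list $\mathbf w$ of central elements of degree $2$ in $E$ such that $E$ and $\Ext^\star_A(K,k)$ are finitely generated $A[\mathbf w]$-modules.
 \item There are admissible complexes $K=K_0,K_1,\dots,K_r$ such that $K_r$ is perfect and each $K_{j+1}$ is the cone of a morphism $z_j\colon K_j\to K_j[d_j]$ with $d_j>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $A'$-algebra $E\otimes_AA'=\Ext^\star_{A'}(K',K')$ is finitely generated. By faithful flatness, so is the $A$-algebra $E$. Hence the module $Z$ of central elements of degree $2$ in $E$ is the common kernel of finitely many commutator maps, and its formation commutes with $-\otimes_AA'$. Thus each $t_j$ lies in $Z\otimes_AA'$. Let $\mathbf w$ generate the $A$-module $Z$. The two modules in question become finitely generated over $A'[\mathbf w]$ after tensoring with $A'$, and faithful flatness gives the assertion.

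(ii) By (i), $L=\Ext^\star_A(K,k)$ is a finitely generated graded $k[\mathbf w]$-module. Its Krull dimension $s$ is the order of the pole of its Hilbert series at $1$. If $s\le0$, then $K$ is perfect. Otherwise, homogeneous prime avoidance gives a homogeneous $z\in A[\mathbf w]$ of positive degree whose kernel on $L$ has finite length. By the long exact sequence, the cone of $z$ has pole order $s-1$. Now use induction on $s$.
\end{proof}

\begin{proposition}\label{prop:spread}
Suppose that $M_\fp$ has finite complete intersection dimension. After replacing $A$ by $A_g$ for a suitable $g\notin\fp$, there is a finite list $\mathbf w$ of commuting elements of $\Ext^2_A(M,M)$ with the following property. For every ring homomorphism $A\to G$ and every finitely generated $G$-module $D$, the $G[\mathbf w]$-module $\Ext^\star_A(M,D)$ is finitely generated.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:descent}(ii) to $M_\fp$ and clear denominators. We obtain exact triangles of $A$-complexes
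\[
 K_j\xrightarrow{\,z_j\,}K_j[d_j]\longrightarrow K_{j+1}\longrightarrow K_j[1]\qquad(0\le j<r)
\]
with $K_0=M$ and $(K_r)_\fp$ perfect. Put $K=\bigoplus_jK_j$ and $E=\Ext^\star_A(K,K)$. Regard the projections onto the $K_j$, and all the morphisms in the triangles, as elements of $E$. Apply Lemma~\ref{lem:descent}(i) to $K_\fp$; we may take $\mathbf w$ in $E$. After inverting one element outside $\fp$, the following finitely many conditions hold:
\begin{itemize}
 \item $K_r$ is perfect;
 \item the elements of $\mathbf w$ commute with each other, with the projections, and with the morphisms in the triangles;
 \item each $z_j$ satisfies a monic equation over $A[\mathbf w]$.
\end{itemize}
Set $L_j=\Ext^\star_A(K_j,D)$. The long exact sequences of the triangles are $G[\mathbf w]$-linear, so $L_j/L_jz_j$ embeds in a shift of $L_{j+1}$. Suppose $L_{j+1}$ is finitely generated over $G[\mathbf w]$. As $L_j$ is bounded below and $d_j>0$, it follows that $L_j$ is finitely generated over $G[\mathbf w,z_j]$, and hence over $G[\mathbf w]$. Since $L_r$ is finitely generated over $G$, descending induction finishes the proof.
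\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Every subset of $\Spec(A)$ is quasi-compact. So, in proving finiteness, we may assume that the conclusion of Proposition~\ref{prop:spread} holds over $A$. We can then follow \cite[Theorem~3.2.1]{Gho16}. Let $G$ be the Rees ring of $I$, and let $U=\bigoplus U_{(n,i)}$ be the image of the $G[\mathbf w]$-linear map
\[
 \Ext^\star_A(M,\gr_I(N))\longrightarrow\bigoplus_{n\ge0}\Ext^\star_A(M,N/I^{n+1}N).
\]
It is finitely generated over $G[\mathbf w]$, so a prime filtration shows that $\Ass_A(U)$ is finite. The exact sequences
\[
 0\to U_{(n,i)}\to\Ext^i_A(M,N/I^{n+1}N)\to\Ext^i_A(M,N/I^nN)
\]
give $\sA(M,N;I)\subseteq\Ass_A(U)$ by induction on $n$.

For stability it now suffices to treat one prime $\fp\in\mathcal U$. Choose a quasi-deformation $A_\fp\to A'=Q/(\mathbf f)$ with $\projdim_Q(M\otimes_AA')<\infty$. Under precisely this hypothesis, \cite[Theorem~3.3.1]{Gho16} says that $\Ass_{A'}\big(\Ext^i_A(M,N/I^nN)\otimes_AA'\big)$ depends only on the parity of $i$ for $n,i\gg0$. By faithful flatness, the associated primes over $A_\fp$ are the contractions of these \cite[Theorem~23.2]{Mat86}. This proves stability.

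Finally, every finitely generated module over a local complete intersection has finite complete intersection dimension.
\end{proof}

\section{Equations over Graded Hopf Algebras}\label{sec:hopf}

In this section we find equations having a solution modulo a uniformizer that cannot be lifted. We write $|h|$ for the degree of $h$. Tensor products of graded algebras follow the Koszul sign rule.

\begin{hypothesis}\label{hyp:hopf}
Let $O$ be a field or a discrete valuation ring, with fraction field $K$ and residue field $\kappa$. Let $H=\bigoplus_{i\ge0}H^i$ be a graded cocommutative Hopf algebra over $O$, with $H^0=O$ and each $H^i$ free of finite rank. Write its comultiplication as $\Delta(h)=\sum h'\otimes h''$. Let $x$ and $y$ be homogeneous primitive elements of positive degree, with $|y|=2$. Define commuting operators on $H$ by
\[
 \oL(h)=yh,\qquad \oR(h)=hy,\qquad \oD=\oL-\oR.
\]
Put $T=\bigcup_j\Ker(\oD^j)$, and let $T^+$ be its part of positive degree.
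\end{hypothesis}

Since $\oD$ is a derivation, $T$ is a graded subalgebra containing $y$. Since $H/T$ is torsion-free, $T$ is a direct summand of the $O$-module $H$. We also have $\Delta\oD=(\oD\otimes1+1\otimes\oD)\Delta$. The operator $\oD$ is injective on $H/T$. Hence $\oD\otimes1+1\otimes\oD$ is injective on $(H/T)\otimes H$, as one sees from the component whose first factor has the highest degree. Therefore $\Delta(T)\subseteq T\otimes H$, and by symmetry
\[
 \Delta(T)\subseteq T\otimes T.
\]

\begin{lemma}\label{lem:phi}
With Hypothesis~{\rm\ref{hyp:hopf}}, assume that $O$ is a field or is complete, and that no $\oD^jx$ vanishes in $H\otimes\kappa$. Put $e=|x|$. Then there is an $O$-linear map $\varphi\colon H\to O[\sigma]$ to a polynomial ring such that
\[
 \varphi(x)=\sigma^e,\qquad \varphi(yh)=\sigma\varphi(h),\qquad \varphi(HT^+)=\varphi(T)=0.
\]
It sends $H^{e+2j}$ into $O\sigma^{e+j}$ for $j\in\mathbb Z$, and vanishes in degrees of the other parity.
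\end{lemma}

\begin{proof}
Let $V=H/HT^+$, a left $H$-module, and write $\bar h$ for the class of $h$. We first use the freeness argument of Milnor and Moore \cite{MM65}. Let $F$ be $K$ or $\kappa$, and indicate base change by a subscript. Choose homogeneous elements $h_0=1,h_1,\dots$ of $H_F$ lifting a basis of $V_F$. They generate $H_F$ as a right $T_F$-module. The map
\[
 \rho\colon H_F\to V_F\otimes H_F,\qquad \rho(h)=\sum\overline{h'}\otimes h'',
\]
is right $T_F$-linear. Let $z=\sum h_iz_i$ with $z_i\in T_F$ not all zero, and let $d$ be the largest $|h_i|$ with $z_i\ne0$. The component of $\rho(z)$ in $V_F^d\otimes H_F$ is $\sum_{|h_i|=d}\bar h_i\otimes z_i\neq0$. This has two consequences.

First, the $h_i$ form a basis of $H_F$ over $T_F$. So $V_K$ and $V_\kappa$ have the same Hilbert series, and $V$ is free over $O$.

Second, $\rho(z)\in\bar1\otimes H_F$ implies $z\in T_F$. Take $F=\kappa$ and $z=\oD^jx$. This element is not in $T_\kappa$, since no power of $\oD$ kills it. It is primitive, so $\rho(z)=\bar z\otimes1+\bar1\otimes z$. Hence $\bar z=y^j\bar x$ is non-zero in $V_\kappa$.

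Thus $y^j\bar x$ spans a direct summand of rank one of $V^{e+2j}$ for each $j\ge0$. Let $V_\infty$ be the direct limit of the modules $V^{e+2j}$, $j\in\mathbb Z$, under multiplication by $y$. The map $O\to V_\infty$ given by $\bar x$ is injective with flat cokernel. It splits, because a field or a complete discrete valuation ring is pure-injective over itself. Let $\psi\colon V_\infty\to O$ be a retraction, and set $\varphi(h)=\psi(\bar h)\sigma^{e+j}$ for $h\in H^{e+2j}$. All the assertions are now clear, once we note that $\sigma\varphi(1)=\varphi(y)=0$.
\end{proof}

\begin{lemma}\label{lem:generic}
Keep the assumptions of Lemma~{\rm\ref{lem:phi}}. Let $t\in O$ be a unit which is not a root of unity. Let $m\ge0$ and $n\ge1$, and let $v\in H^{2(m+n)}$ commute with $y$.
\begin{enumerate}[{\rm(i)}]
 \item If $y^mxv\in(\oL-t\oR)H$, then $vy^{e+m}=0$.
 \item If $vxy^m-y^mxv\in(\oL-r\oR)H$ for each $r\in\{t,t^{-1},t^2,-t\}$, then $v\ne y^{m+n}$ in $H\otimes\kappa$.
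\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: a functional on $T$.} Let $\partial^{[j]}$ be the divided derivative, $\partial^{[j]}\sigma^i=\binom ij\sigma^{i-j}$. Define $\alpha\colon T\to O$ to be zero in odd degrees, and for $z\in T^{2d}$ by the finite sum
\[
 \alpha(z)\,\sigma^{e+d}=\sum_{j\ge0}\partial^{[j]}g_j,\qquad\text{where } g_j=\varphi\big(\oD^j(z)x\big).
\]
Clearly $\alpha(1)=1$. Since $\oD^j(zy)=y\oD^j(z)-\oD^{j+1}(z)$, replacing $z$ by $zy$ replaces $g_j$ by $\sigma g_j-g_{j+1}$. By the rule $\partial^{[j]}(\sigma g)=\sigma\partial^{[j]}g+\partial^{[j-1]}g$, the sum gets multiplied by $\sigma$. So $\alpha(zy)=\alpha(z)$, and in particular $\alpha(y^{m+n})=1$.

\textbf{Step 2: a map killing $(\oL-r\oR)H$.} For $r\in O$ define $\Theta_r\colon H\to H$ by
\[
 \Theta_r(h)=\sum\varphi(h')\big|_{\sigma=r\oR-\oL}\,(h'').
\]
As $y$ is primitive, Lemma~\ref{lem:phi} gives
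\begin{equation}\label{eq:theta}
 \Theta_r(hy)=\Theta_r(h)y,\qquad \Theta_r(yh)=(r\oR-\oL+\oL)\Theta_r(h)=r\,\Theta_r(h)y.
\end{equation}
Thus $\Theta_r$ vanishes on $(\oL-r\oR)H$. Now $r\oR-\oL=(r-1)\oR-\oD$, and $\Delta(v)\in T\otimes T$. Since $\varphi$ kills $T$ and $xT^+$, we get
\begin{equation}\label{eq:xv}
 \Theta_r(xv)=(r-1)^e\,vy^e.
\end{equation}
Assertion (i) follows on applying $\Theta_t$ to $y^mxv$.

In $\Theta_r(vx)$ only the terms $v'x\otimes v''$ with $|v'|$ and $|v''|$ even contribute, so no signs occur. Expand $\varphi(v'x)$ at $\sigma=(r-1)\oR-\oD$ by Taylor's formula in $-\oD$. Because $\oD v=0$, we have $(1\otimes(-\oD)^j)\Delta(v)=(\oD^j\otimes1)\Delta(v)$. This yields
\begin{equation}\label{eq:vx}
 \Theta_r(vx)=\sum_{|v'|\text{ even}}\alpha(v')\,(r-1)^{e+|v'|/2}\,v''y^{e+|v'|/2}.
\end{equation}

\textbf{Step 3: an invariant function.} The $O$-linear maps $\beta\colon T\to K$ that vanish in odd degrees form a commutative algebra under convolution. Those with $\beta(1)=1$ are invertible, and $\beta\mapsto\beta\circ\oR$ is a derivation. Hence
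\[
 \mathcal G=\{\beta:\ \beta(1)=1\text{ and }\beta(zy)=\beta(y)\beta(z)\text{ for all }z\in T\}
\]
is an abelian group under convolution. \emph{We write this group additively.} The map $\beta\mapsto\beta(y)$ is a homomorphism $\mathcal G\to(K,+)$. For $a\in K$ define $[a]$ by $[a](z)=a^d\alpha(z)$ for $z\in T^{2d}$. By Step~1, $[a]\in\mathcal G$ and $[a](y)=a$.

On the set $\mathcal G^\circ=\{\beta\in\mathcal G:\beta(y)\ne0\}$ define
\[
 f(\beta)=\beta(v)/\beta(y)^m,\qquad \tau_r(\beta)=\beta+[(r-1)\beta(y)].
\]
Note that $\tau_r(\beta)(y)=r\beta(y)$. Under the hypothesis of (ii), \eqref{eq:theta} gives $\Theta_r(vx)y^m=r^m\Theta_r(xv)y^m$. Apply $\beta$, use \eqref{eq:xv} and \eqref{eq:vx}, and cancel the non-zero factor $(r-1)^e\beta(y)^{e+m}$. We obtain $\tau_r(\beta)(v)=r^m\beta(v)$, that is,
\begin{equation}\label{eq:inv}
 f\circ\tau_r=f\qquad\text{for } r\in\{t,t^{-1},t^2,-t\}.
\end{equation}

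\textbf{Step 4: $\alpha(v)=0$.} For $c\in K$ put
\[
 \gamma_1(c)=[c]+[-c],\qquad \gamma_2(c)=[c]+[tc]-[(1+t)c].
\]
Both vanish on $y$, so translation by either commutes with every $\tau_r$. If $\beta\in\mathcal G^\circ$ and $c=(t-1)\beta(y)$, then
\[
 \tau_{t^{-1}}\tau_t(\beta)=\beta+\gamma_1(c),\qquad \tau_t\tau_t(\beta)=\tau_{t^2}\big(\beta+\gamma_2(c)\big).
\]
So $f(\beta+\gamma_i(c))=f(\beta)$ for $i=1,2$. Applying this to $\tau_t^j(\beta)$ and using \eqref{eq:inv}, we get $f(\beta+\gamma_i(t^jc))=f(\beta)$ for all $j\ge0$. The elements $t^jc$ are distinct. On $T^{2d}$ the functional $\gamma_i(a)$ is $a^d$ times $\gamma_i(1)$, so $a\mapsto f(\beta+\gamma_i(a))$ is a polynomial function. It must be constant. Thus $f$ is invariant under translation by $\gamma_i(a)$ for \emph{every} $a\in K$.

Finally,
\[
 \tau_{-t}([1])+\gamma_2(-1)=[1]+[-1]+[-t]=[-t]+\gamma_1(1).
\]
Hence $f([1])=f([-t])$, which reads $\alpha(v)=(-t)^n\alpha(v)$. So $\alpha(v)=0$. But $\alpha$ takes values in $O$, it satisfies $\alpha(y^{m+n})=1$, and $T$ is a direct summand of $H$. This proves (ii).
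\end{proof}

\begin{para}[\textbf{Two systems of equations}]\label{para:systems}
Let $\lambda\in\{0,1\}$. Set $(r_1,\dots,r_s)=(t)$ if $\lambda=0$, and $(r_1,\dots,r_s)=(t,t^{-1},t^2,-t)$ if $\lambda=1$. We consider the following system in homogeneous unknowns $v,u_1,\dots,u_s$, where $|v|$ is even and $|u_i|=|v|+|x|-2$:
\begin{equation}\tag{$\mathrm E_\lambda$}
 yv=vy,\qquad yu_i-r_iu_iy=\lambda\,vx-xv\quad(1\le i\le s).
\end{equation}
\end{para}

\begin{proposition}\label{prop:nonlift}
With Hypothesis~{\rm\ref{hyp:hopf}}, let $O$ be a discrete valuation ring with uniformizer $\pi$. Assume that:
\begin{enumerate}[{\rm(a)}]
 \item $\oD^jx\ne0$ in $H$ for all $j$;
 \item $y$ is a non-zero-divisor in $H$ and is not nilpotent in $H/\pi H$;
 \item $t$ and $t-1$ are units of $O$, and $t$ is a root of unity in $\kappa$ but not in $O$.
\end{enumerate}
Let $\widetilde H\supseteq H$ be a graded $O$-algebra such that each $h\in\widetilde H$ satisfies $y^mh\in H$ for $m\gg0$. Then there are $\lambda\in\{0,1\}$ and $n\ge1$ such that $(\mathrm E_\lambda)$ has a solution in $H/\pi H$ with $v=y^n$, but has no solution in $\widetilde H$ with $v\in y^n+\pi\widetilde H$.
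\end{proposition}

\begin{proof}
Suppose $(\tilde v,\tilde u_1,\dots,\tilde u_s)$ solves $(\mathrm E_\lambda)$ in $\widetilde H$, with $\tilde v=y^n+\pi h$. Choose $m$ so that $y^mh$ and all $y^m\tilde u_i$ lie in $H$, and put $v=y^m\tilde v\in H$. Multiplying the equations by $y^m$ on both sides gives
\begin{equation}\label{eq:cleared}
 \oD v=0,\qquad v\equiv y^{m+n}\bmod\pi H,\qquad \lambda vxy^m-y^mxv\in(\oL-r_i\oR)H\quad\text{for all }i.
\end{equation}
It suffices to choose $\lambda$ and $n$ so that the solution modulo $\pi$ exists while \eqref{eq:cleared} is impossible.

\textbf{Case 1.} Suppose $\oD^jx\notin\pi H$ for all $j$. Take $\lambda=1$ and an even $n\ge2$ with $t^n\equiv1\bmod\pi$. Then $r_i^n\equiv1$ for all $i$. The operator $\oL^n-r_i^n\oR^n$ is divisible by $\oL-r_i\oR$, and modulo $\pi$ it sends $x$ to $y^nx-xy^n$. So the solution modulo $\pi$ exists. Lemma~\ref{lem:generic}(ii), applied over the completion of $O$, rules out \eqref{eq:cleared}.

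\textbf{Case 2.} Suppose $\oD^nx\in\pi H$ for some $n\ge1$. Take $\lambda=0$. Since $\oD=(\oL-t\oR)+(t-1)\oR$, we have $\oD^nx-(t-1)^nxy^n\in(\oL-t\oR)H$. So the solution modulo $\pi$ exists. If \eqref{eq:cleared} held, then Lemma~\ref{lem:generic}(i), applied over $K$, would give $vy^{e+m}=0$. Then $v=0$, and $y$ would be nilpotent modulo $\pi$, contrary to (b).
\end{proof}

\section{Realizing Linear Equations by Ext-modules}\label{sec:realize}

We now attach to a system of two-sided linear equations a pair of modules whose Ext detects the failure of solutions to lift. Complexes are graded cohomologically. For a complex $(\mathbb F,\partial)$, we write $\End(\mathbb F)$ for its dg algebra of endomorphisms, with differential $dh=\partial h-(-1)^{|h|}h\partial$.

\begin{hypothesis}\label{hyp:base}
Let $\fp$ be a prime ideal of a ring $A$, and set $S=A/\fp$. Let $X,Y\in A$ be a sequence which is regular on $A$ and on $S$. Set $\bar A=A/(X,Y)$ and $\fq=\fp+(X,Y)$. Assume that:
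\begin{enumerate}[(a)]
 \item $C=A/\fq$ is a regular domain;
 \item the natural map $\Ext^\star_A(S,S)\to\sH:=\Ext^\star_A(S,C)$ is surjective.
\end{enumerate}
Let $\mathcal P$ be the set of primes $\fn\supset\fq$ such that $\fn/\fq$ has height one.
\end{hypothesis}

Fix a resolution $\mathbb F$ of $S$ by finitely generated free $A$-modules, in degrees $\le0$. Then $\bar{\mathbb F}=\mathbb F\otimes_A\bar A$ resolves $C$ over $\bar A$. Put $\mathcal E=\End_A(\mathbb F)$, a complex of flat $A$-modules, and $\bar{\mathcal E}=\mathcal E\otimes_A\bar A=\End_{\bar A}(\bar{\mathbb F})$. The cohomology of $\bar{\mathcal E}$ is the graded $C$-algebra $\sH=\Ext^\star_{\bar A}(C,C)$. By (b), every class in $\sH$ is represented by a cycle of $\mathcal E$.

\begin{para}[\textbf{Monomial ideals}]\label{para:monomial}
Let $\fa$ be an ideal of $\mathbb Z[X,Y]$ generated by monomials and containing a power of $(X,Y)$. Adding one monomial at a time filters $\mathbb Z[X,Y]/\fa$ with factors $\mathbb Z$. As $X,Y$ is $A$-regular, the filtration stays exact after tensoring with $A$. So $A/\fa A$ is filtered with factors $\bar A$, and $\mathcal E/\fa\mathcal E$ with factors $\bar{\mathcal E}$, each embedded by multiplication with a monomial. By (b) and induction along this filtration,
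\begin{equation}\label{eq:surj}
 \mathrm H(\mathcal E)\longrightarrow \mathrm H(\mathcal E/\fa\mathcal E)\quad\text{is surjective.}
\end{equation}
\end{para}

\begin{para}[\textbf{An enlargement of the Ext-algebra}]\label{para:stable}
Let $\fn\in\mathcal P$. Localize $A$ and $\mathbb F$ at $\fn$, form $\mathcal E$ and $\bar{\mathcal E}$ over the localized ring, and put $O=C_\fn$ and $H=\sH_\fn$. Call a homogeneous map \emph{bounded} if only finitely many of its components are non-zero. The bounded maps form a dg ideal. If $h$ is bounded, then $ch=0$ for all $c$ of sufficiently large degree, since $\mathbb F$ vanishes in positive degrees. Define graded submodules by
\begin{align*}
 \mathcal Z&=\{h\in\bar{\mathcal E}: dh\text{ is bounded}\},\\
 \mathcal I&=\{h\in\mathcal Z: ch\text{ is a boundary for every cycle $c$ of sufficiently large degree}\}.
\end{align*}
Then $\mathcal Z$ is a subalgebra. For $g\in\mathcal Z$ and $c$ of sufficiently large degree we have $d(cg)=d(c)g$. It follows that $\mathcal I$ is a two-sided ideal of $\mathcal Z$. It contains the boundaries and the bounded maps. Set
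\[
 \widetilde H=\mathcal Z/\mathcal I.
\]
This is a quotient of Vogel's stable cohomology algebra; see \cite{AV07}. There is a homomorphism of graded $O$-algebras $H\to\widetilde H$. If $y\in H$ is a non-zero-divisor of positive degree, then the definitions show that this homomorphism is injective, and that each $h\in\widetilde H$ satisfies $y^mh\in H$ for $m\gg0$.
\end{para}

For a graded free abelian group $W$ of finite rank and a graded algebra $B$, write $B_W=\End(W)\otimes B$. We denote matrix units by $E_{pq}$.

\begin{proposition}\label{prop:realize}
With Hypothesis~{\rm\ref{hyp:base}}, let $a_i,b_i\in\sH_W$ $(1\le i\le l)$ be homogeneous, with $|a_i|=|b_i|$. There are finitely generated $A$-modules $M$ and $N$, with $N$ killed by a power of $(X,Y)$, such that the following holds for each $\fn\in\mathcal P$ outside $\sA(M,N)\cup\Ass_A(\bar A)$.

If $\Phi\in H_W$ has even degree $\ge0$ and $b_i\Phi\equiv\Phi a_i\bmod\fn H_W$ for all $i$, then there is $\Psi\in\widetilde H_W$ of the same degree such that $b_i\Psi=\Psi a_i$ for all $i$ and $\Psi\equiv\Phi\bmod\fn\widetilde H_W$.
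\end{proposition}

\begin{proof}
\textbf{Step 1: reduction to degree one.} Let $W_0$ have a basis $w_0,\dots,w_\nu$ with $|w_j|=j$ and $\nu$ large. Replace $W$ by $W_0\otimes W$. Replace each pair $(a_i,b_i)$ by $(E_{pq}\otimes a_i,E_{pq}\otimes b_i)$ for some $p,q$ with $p-q=1-|a_i|$, and add the pairs $(E_{j+1,j}\otimes1,E_{j+1,j}\otimes1)$ for $0\le j<\nu$. All the new pairs have degree one.

If $\Phi$ satisfies the old congruences, then $1\otimes\Phi$ satisfies the new ones. Conversely, let $\sum E_{pq}\otimes\Psi_{pq}$ be a solution of the new equations, of even degree. In the equation whose coefficients involve $E_{pq}$, compare the $(p,q)$ entries. The added pairs give $\Psi_{00}=\dots=\Psi_{\nu\nu}$, and then the others give $b_i\Psi_{00}=\Psi_{00}a_i$. So we may assume that $|a_i|=|b_i|=1$ for all $i$.

\textbf{Step 2: the modules.} Let $\mathbb G=W\otimes\mathbb F$, with differential $\partial$, so that $\End_A(\mathbb G)=\mathcal E_W$. Represent $a_i$ and $b_i$ by cycles in $\mathcal E_W$, denoted by the same letters. They anticommute with $\partial$. Put
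\[
 \mu_i=X^{l+i-1}Y^{2l-i},\qquad \fb=(X^{2l},Y^{2l})+(X,Y)^{3l},\qquad \fc=\fb+(\mu_1,\dots,\mu_l).
\]
The $\mu_i$ are distinct monomials outside $\fb$, and $(X,Y)\mu_i\subseteq\fb$. By \ref{para:monomial},
\begin{equation}\label{eq:socle}
 \fc\mathcal E/\fb\mathcal E=\bigoplus_{i=1}^l\mu_i\bar{\mathcal E}\cong\bar{\mathcal E}^{\,l}.
\end{equation}
Set $a=\sum\mu_ia_i$ and $b=\sum\mu_ib_i$. Write $a=X^lY^la_0$, where $a_0=\sum X^{i-1}Y^{l-i}a_i$. Then $(\partial+a)^2=X^{2l}Y^{2l}a_0^2$, and $a_0^2$ commutes with $\partial+a$. Similarly, $(\partial+b)^2$ is divisible by $X^{2l}$. We therefore have two complexes
\[
 \mathbf M=\left(\mathbb G\oplus\mathbb G[1],\ \begin{pmatrix}\partial+a&X^{2l}\\-Y^{2l}a_0^2&-\partial-a\end{pmatrix}\right),\qquad
 \mathbf N=(\mathbb G/\fb\mathbb G,\ \partial+b),
\]
where $\mathbf M^j=\mathbb G^j\oplus\mathbb G^{j+1}$.

Both have bounded cohomology. Indeed, $\mathbf N$ has a finite filtration with factors $W\otimes\bar{\mathbb F}$. The first projection maps $\mathbf M$ onto $(\mathbb G/X^{2l}\mathbb G,\partial+a)$, which is an extension of two copies of $(\mathbb G/X^l\mathbb G,\partial)$. The kernel of this projection is acyclic: as $X$ is $A$-regular, a cycle $(X^{2l}g,h)$ has $h=-(\partial+a)g$, so it is the boundary of $(0,g)$.

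Choose $j$ so that both complexes are exact in all degrees $\le j$, and put
\[
 M=\Coker(\mathbf M^{j-1}\to\mathbf M^j),\qquad N=\Coker(\mathbf N^{j-1}\to\mathbf N^j).
\]
Up to a common shift, the quotient complex $\mathbf M^{\le j}$ is a free resolution of $M$, and $\mathbf N^{\le j}$ is a resolution of $N$. Hence $\mathbf K=\Hom_A(\mathbf M^{\le j},\mathbf N^{\le j})$ has cohomology $\Ext^\star_A(M,N)$.

\textbf{Step 3: lifting a chain map.} Let $\fn$ be as in the statement, and carry out all constructions over $A_\fn$. By prime avoidance there is $\pi\in\fn$ which is a uniformizer of $O$ and is regular on $\bar A$ and on $\Ext^{|\Phi|+1}_A(M,N)$. It is then regular on $A/\fb A$, and so on $\mathbf K$. The long exact sequence of $0\to\mathbf K\xrightarrow{\pi}\mathbf K\to\mathbf K/\pi\mathbf K\to0$ shows that every cycle of degree $|\Phi|$ in $\mathbf K/\pi\mathbf K$ lifts to a cycle of $\mathbf K$.

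Represent $\Phi$ by a cycle of $\mathcal E_W$. By assumption, there are $h_i\in\mathcal E_W$ with $b_i\Phi-\Phi a_i\equiv dh_i\bmod(X,Y,\pi)$. Put $\Phi'=\Phi-\sum\mu_ih_i$. Modulo $\fb$ and $\pi$,
\[
 (\partial+b)\Phi'-\Phi'(\partial+a)\equiv\sum\mu_i(b_i\Phi-\Phi a_i-dh_i)\equiv0.
\]
The off-diagonal entries of the differential of $\mathbf M$ vanish modulo $\fb$. So $(\Phi',0)$ is a chain map $\mathbf M\to\mathbf N/\pi\mathbf N$. Its degree is non-negative, so it induces a cycle of $\mathbf K/\pi\mathbf K$. Lift this to a cycle of $\mathbf K$, extend the lift by zero to a graded map $\mathbf M\to\mathbf N$, and let $\Psi\in(\mathcal E/\fb\mathcal E)_W$ be its first component. Then
\begin{equation}\label{eq:lifted}
 d\Psi+\sum_i\mu_i(b_i\Psi-\Psi a_i)\quad\text{is bounded.}
\end{equation}
In particular, the reduction $\bar\Psi$ modulo $(X,Y)$ lies in $\mathcal Z_W$. Up to a bounded map, $\bar\Psi-\bar\Phi=\pi h$ for some $h\in\bar{\mathcal E}_W$. As $\pi$ is $\bar A$-regular, $dh$ is bounded. Thus the class of $\bar\Psi$ in $\widetilde H_W$ is congruent to $\Phi$ modulo $\pi$.

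\textbf{Step 4: separating the equations.} Fix a matrix position. Let $\psi$ and $z_i$ be the entries of $\Psi$ and of $b_i\Psi-\Psi a_i$ in that position. If $c\in\mathcal E$ is a cycle of sufficiently large degree, then \eqref{eq:lifted} gives
\[
 \sum_i\mu_i\,cz_i=\pm d(c\psi)\quad\text{in }\mathcal E/\fb\mathcal E.
\]
By \eqref{eq:surj}, the map $\mathrm H(\mathcal E/\fb\mathcal E)\to\mathrm H(\mathcal E/\fc\mathcal E)$ is surjective. Hence $\mathrm H(\fc\mathcal E/\fb\mathcal E)\to\mathrm H(\mathcal E/\fb\mathcal E)$ is injective. By \eqref{eq:socle}, each $\bar c\bar z_i$ is therefore a boundary in $\bar{\mathcal E}$. Any cycle of $\bar{\mathcal E}$ has the form $\bar c+dg$ with $c$ a cycle of $\mathcal E$, and $d(g)\bar z_i=d(g\bar z_i)$ when $|g|$ is large. So $\bar z_i\in\mathcal I$. This means that $b_i\bar\Psi=\bar\Psi a_i$ in $\widetilde H_W$.
\end{proof}

\section{Asymptotic Associated Primes: The Converse}\label{sec:converse}

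In this section we combine Propositions~\ref{prop:nonlift} and \ref{prop:realize}. We begin by recalling three known results.

\begin{para}[\textbf{The homotopy Lie algebra}]\label{para:known}
Let $R$ be a local ring with residue field $K$.
\begin{enumerate}[(i)]
 \item The algebra $\Ext^\star_R(K,K)$ is a graded cocommutative Hopf algebra, whose comultiplication is the transpose of the multiplication of $\Tor^R_\star(K,K)$. It is the universal enveloping algebra of a graded Lie algebra $\pi^*(R)$ of primitive elements \cite{MM65,And71,Sjo80}; see also \cite[Section~10]{Avr98}. By the Poincar\'e--Birkhoff--Witt theorem, a non-zero element of $\pi^2(R)$ is a non-zero-divisor in it.
 \item If $R$ is not a complete intersection, then there are $y\in\pi^2(R)$ and a homogeneous $x\in\pi^{\ge2}(R)$ with $(\ad y)^jx\ne0$ for all $j\ge0$. This is \cite[Theorem~C]{AH87}, applied to a minimal Cohen presentation of $\widehat R$; see also \cite[6.2]{BI}.
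 \item For a flat local map $R\to R'$, the ring $R'$ is a complete intersection if and only if $R$ and the closed fibre are. Localizations of complete intersections are complete intersections \cite{Avr75}.
\end{enumerate}
\end{para}

\begin{hypothesis}\label{hyp:full}
Assume Hypothesis~\ref{hyp:base}, and let $K$ be the fraction field of $C$, so that $\sH\otimes_CK=\Ext^\star_{\bar A_\fq}(K,K)$. Assume further:
\begin{enumerate}
 \item[(c)] there are homogeneous $x,y\in\sH$, with $|y|=2$, which are primitive in $\sH\otimes_CK$, and in that algebra $y$ is a non-zero-divisor and $(\ad y)^jx\ne0$ for all $j$;
 \item[(d)] $\sH$ and $\sH/\sH y$ are torsion-free over $C$;
 \item[(e)] there is $t\in C$, not a root of unity, such that $t$ and $t-1$ are units and $t$ is a root of unity modulo infinitely many $\fn\in\mathcal P$.
\end{enumerate}
\end{hypothesis}

\begin{theorem}\label{thm:infinite}
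With Hypothesis~{\rm\ref{hyp:full}}, there are finitely generated $A$-modules $M$ and $N$, with $N$ killed by a power of $(X,Y)$, such that $\sA(M,N)$ contains all but finitely many of the primes in {\rm(e)}. In particular, $A$ does not satisfy {\rm(P1)}.
\end{theorem}

\begin{proof}
We first write $(\mathrm E_\lambda)$ in matrix form. Let $W$ have a basis $w_0,\dots,w_s$ with $|w_0|=0$ and $|w_i|=|x|-2$ for $i\ge1$. Take the pairs $(E_{0i}\otimes1,E_{0i}\otimes1)$ for $1\le i\le s$, together with the pair
\[
 a=J\otimes y+\lambda\sum_{i=1}^sE_{0i}\otimes x,\qquad b=J\otimes y+\sum_{i=1}^sE_{0i}\otimes x,\qquad\text{where } J=E_{00}+\sum_{i=1}^sr_iE_{ii}.
\]
A matrix of even degree commutes with all the $E_{0i}\otimes1$ if and only if it has the form $\Phi=1\otimes v+\sum_iE_{0i}\otimes u_i$. For such a matrix,
\[
 b\Phi-\Phi a=J\otimes(yv-vy)+\sum_iE_{0i}\otimes(yu_i-r_iu_iy-\lambda vx+xv).
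\]
So these matrix equations are equivalent to $(\mathrm E_\lambda)$. Let $M_\lambda,N_\lambda$ be the modules attached to them by Proposition~\ref{prop:realize}, and set $M=M_0\oplus M_1$ and $N=N_0\oplus N_1$.

Let $\fn\notin\Ass_A(\bar A)$ be a prime as in (e), and put $O=C_\fn$ and $H=\sH_\fn$. By (d), each $H^i$ is free over $O$. The universal coefficient theorem then shows that each $\Tor_i^{\bar A_\fn}(O,O)$ is free, with dual $H^i$. These Tor-modules form a subalgebra of $\Tor_\star^{\bar A_\fq}(K,K)$. By \ref{para:known}(i), the comultiplication of $H\otimes_OK$ therefore maps $H$ into $H\otimes_OH$. So Hypothesis~\ref{hyp:hopf} holds.

As $H/Hy$ is torsion-free, right multiplication by $y$ stays injective on $H/\fn H$. Thus all the assumptions of Proposition~\ref{prop:nonlift} hold, with $\widetilde H$ as in \ref{para:stable}. For some $\lambda$, the system $(\mathrm E_\lambda)$ has a solution modulo $\fn$ that does not lift to $\widetilde H$. By Proposition~\ref{prop:realize}, $\fn\in\sA(M_\lambda,N_\lambda)\subseteq\sA(M,N)$.
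\end{proof}

It remains to arrange Hypothesis~\ref{hyp:full}. For $j\ge1$, call a domain \emph{$j$-large} if it is excellent of dimension $\ge j+1$, or finitely generated over a field or over $\mathbb Z$ and of dimension $\ge j$.

\begin{lemma}\label{lem:large}
Let $B$ be a $j$-large domain.
\begin{enumerate}[{\rm(i)}]
 \item If $j\ge2$, there are infinitely many primes $P$ of height one such that $B_P$ is a discrete valuation ring and $B/P$ is $(j-1)$-large.
 \item If $j=1$, there is a non-zero $t$ in the fraction field of $B$, not a root of unity, such that for infinitely many primes $P$ of height one, $t$ lies in $B_P$ and is a root of unity modulo $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The regular locus of $B$ is open and non-empty, so it contains all but finitely many primes of height one. In the finitely generated case there are infinitely many primes $P$ of height one, and each has $\dim B/P=\dim B-1$. In the other case, choose a prime $P'$ of height two with $\dim B/P'\ge j-1$, and use the infinitely many primes of height one inside $P'$.

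(ii) For a prime number $\ell$, put $\chi_\ell(Z)=1+Z+\dots+Z^{\ell-1}$. These polynomials are pairwise comaximal in $\mathbb Z[Z]$.

If $\dim B\ge2$, choose $a,b$ generating an ideal of height two, and let $t=a/b$. Then $a^n\ne b^n$ for all $n\ge1$. The element $b^{\ell-1}\chi_\ell(t)$ is non-zero and lies in $(a,b)$. A minimal prime $P_\ell$ over it has height one. It does not contain $b$, for otherwise it would contain $a$ as well. The $P_\ell$ are distinct by comaximality, and $t^\ell\equiv1$ modulo $P_\ell$.

If $B$ has dimension one and is finitely generated over a field $k$, choose $t$ with $B$ finite over $k[t]$, and take primes containing the $\chi_\ell(t)$. In the remaining case, $B$ is finitely generated over $\mathbb Z$, of dimension one and characteristic zero. It has infinitely many maximal ideals, all with finite residue field, and $t=2$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
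Suppose that $A_\fp$ is not a complete intersection. Property (P1) passes to localizations. By Theorem~\ref{thm:infinite}, it suffices to find a localization $A_g$ satisfying Hypothesis~\ref{hyp:full}. We shall use (P1) itself to control the infinitely many Ext-modules involved. Put $S=A/\fp$ and
\[
 \mathcal W=A\oplus\Ext^\star_A(S,S).
\]
Note that $S$ is a direct summand of $\mathcal W$.

For $i=0,1,2$ we construct a prime $\fp_i$ with $A/\fp_i$ being $(3-i)$-large, an element $g\notin\fp_i$, and a $\mathcal W_g$-regular sequence $X_1,\dots,X_i$ with $\fp_iA_g=(\fp,X_1,\dots,X_i)A_g$. Start with $\fp_0=\fp$ and $g=1$. Suppose the data are given for some $i\le1$. The long exact sequences of Ext identify $\mathcal W_g/(X_1,\dots,X_i)\mathcal W_g$ with
\[
 A_g/(X_1,\dots,X_i)\ \oplus\ \Ext^\star_A(S,A/\fp_i)_g.
\]
By (P1), the set $\mathcal B$ of associated primes of this module is finite. By Lemma~\ref{lem:large}(i), there is a prime $\fp_{i+1}\notin\mathcal B$ of height one over $\fp_i$, not containing $g$, such that $(A/\fp_i)_{\fp_{i+1}}$ is a discrete valuation ring and $A/\fp_{i+1}$ is $(2-i)$-large. By prime avoidance, choose $X_{i+1}\in\fp_{i+1}$ which is a uniformizer of this valuation ring and avoids each member of $\mathcal B$ not containing $\fp_{i+1}$. The other members of $\mathcal B$ contain $\fp_{i+1}$ strictly. So we can multiply $g$ by an element outside $\fp_{i+1}$ in such a way that $g$ lies in all of them, and $\fp_{i+1}A_g=(\fp_i,X_{i+1})A_g$. This completes the step.

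Replace $A$ by $A_g$, and put $X=X_1$, $Y=X_2$, $\fq=\fp_2$ and $C=A/\fq$. Then $\sH=\Ext^\star_A(S,C)$ is the quotient of $\Ext^\star_A(S,S)$ by $(X,Y)$, which gives (b).

By \ref{para:known}(iii), $A_\fq$ is not a complete intersection. Nor, then, is its quotient $\bar A_\fq$ by a regular sequence. So \ref{para:known}(i) and (ii) provide elements $x$ and $y$ as in (c); we clear denominators to bring them into $\sH$.

Lift $y$ to a morphism $S\to S[2]$ in the derived category of $A$, and let $Z$ be its cone. Then $\sH/\sH y$ embeds in a shift of $\Ext^\star_A(Z,C)$. In large degrees, the latter agrees up to shift with $\Ext^\star_A(Z',C)$, where the module $Z'$ is a high syzygy of $Z$. By (P1), both $\sH$ and $\sH/\sH y$ have finitely many associated primes. They become torsion-free over $C$ once we invert a non-zero element of $C$ lying in all the non-zero ones. This gives (d).

Finally, take $t$ from Lemma~\ref{lem:large}(ii). After inverting one more element outside $\fq$, the domain $C$ is regular, and $t$ and $t-1$ are units of $C$. Each inversion discards only finitely many primes of height one of $A/\fp_2$. So (a) and (e) hold as well.
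\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Assume (1). By \ref{para:known}(iii), polynomial rings over $R$ are locally complete intersections, and so are power series rings when $R$ is local. Theorem~\ref{thm:positive} gives (2) and (4). Clearly (2) implies (3).

Assume (3) or (4), and let $A$ be the ring named there. Let $\fm$ be a maximal ideal of $R$, with residue field $k$, and put $\fp=\fm A$. Then $A/\fp$ is $k[X_1,X_2,X_3]$ or $k[[X_1,\dots,X_4]]$. By Theorem~\ref{thm:converse}, $A_\fp$ is a complete intersection. As $R_\fm\to A_\fp$ is flat and local, so is $R_\fm$.
\end{proof}

\section{Sharpness of the Bounds}\label{sec:sharp}

We first exhibit rings which are nowhere complete intersections and still have the finiteness property.

\begin{proposition}\label{prop:tame}
Let $B$ be a regular domain which either has dimension at most $2$, or is local of dimension $3$. Let $A=B[\xi,\eta]/(\xi,\eta)^2$. Then $\sA(M,N;I)$ is finite for all $M$, $N$ and $I$.
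\end{proposition}

\begin{proof}
Put $\fa=(\xi,\eta)\cong B^2$, and identify $\Spec(A)$ with $\Spec(B)$. By the theorem of Katz and West quoted in the introduction, any finite range of $i$ contributes only finitely many primes to $\sA(M,N;I)$.

Let $V$ be a finitely generated module over $B=A/\fa$. There is an exact sequence $0\to V^2\to A\otimes_BV\to V\to0$ whose middle term has projective dimension at most $3$ over $A$. So $\Ext_A^{i+1}(V,-)\cong\Ext_A^i(V,-)^2$ for $i\ge4$, and $\sA(V,N;I)$ is finite.

Now let $M$ be arbitrary, let $M_1$ be a first syzygy of $M$, and put $L=\Ker(A\otimes_BM_1\to M_1)$. Let $P$ be a prime of height at most one. The $B$-module $M_1$ is torsion-free, hence free near $P$. Thus $L$ is a second syzygy of $M$ near $P$.

\emph{Claim: near $P$, the module $L$ is a direct sum of copies of $B$ and of ideals $gB+\fa$ with $0\ne g\in B$.}

It suffices to prove this after localizing at $P$, so that $B$ is a principal ideal domain. Let $\mu\colon\fa\otimes_BM_1\to M_1$ be the multiplication map. Via $z\mapsto z-1\otimes\mu(z)$, the module $L$ is identified with $\fa\otimes_BM_1$, on which $a\in\fa$ acts by $z\mapsto-a\otimes\mu(z)$. Choose a basis $e_1,e_2,\dots$ of $M_1$ and non-zero $g_j\in B$ such that $g_1e_1,\dots,g_se_s$ is a basis of $\fa M_1$. As $M_1$ is torsion-free and $\fa^2=0$, we have $\fa e_j=0$ for $j\le s$. So $\bigoplus_{j\le s}\fa\otimes e_j$ is a direct summand of $\Ker\mu$; let $L_0$ be a complement. Choose $z_j$ with $\mu(z_j)=-g_je_j$. Then
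\[
 L=L_0\oplus\bigoplus_{j\le s}\big(Bz_j\oplus(\fa\otimes e_j)\big).
\]
Here $L_0$ is $B$-free and killed by $\fa$. The $j$th summand is isomorphic to $g_jB+\fa$ through $z_j\mapsto g_j$ and $a\otimes e_j\mapsto a$. The claim follows.

Since $gB+\fa$ is a first syzygy of $B/gB$ over $A$, the case already treated shows that $\sA(M,N;I)$ has finitely many elements in a neighbourhood of $P$. The union of these neighbourhoods is quasi-compact. Its complement is a closed set of primes of height at least two, and so is finite by our assumption on $B$.
\end{proof}

Next we show that finiteness can fail as soon as Theorem~\ref{thm:positive} stops guaranteeing it.

\begin{example}\label{ex:small}
Let $R=k[\xi,\eta]/(\xi,\eta)^2$. Take either
\begin{align*}
 &B=k[Z], && C=B\big[1/(Z(Z-1))\big], && t=Z;\quad\text{or}\\
 &B=k[[Z_1,Z_2]], && C=B\big[1/(Z_1Z_2(Z_1-Z_2))\big], && t=Z_1/Z_2.
\end{align*}
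Let $A=R\otimes_kC[X,Y]$ and $\fp=(\xi,\eta)$. By flat base change,
\[
 \Ext^\star_A(S,S)=\Ext^\star_R(k,k)\otimes_kC[X,Y],\qquad \sH=\Ext^\star_R(k,k)\otimes_kC.
\]
So Hypothesis~\ref{hyp:full} holds, with $x,y\in\pi^*(R)$ chosen by \ref{para:known}(ii), and with (e) checked as in Lemma~\ref{lem:large}. Theorem~\ref{thm:infinite} gives modules $M,N$ with $\sA(M,N)$ infinite and $(X^c,Y^c)N=0$ for some $c$.

Put $A_c=A/(X^c,Y^c)$. Replacing $M$ by a second syzygy keeps $\sA(M,N)$ infinite and makes $\Tor^A_{>0}(M,A_c)=0$. Then $\Ext^i_A(M,N)=\Ext^i_{A_c}(M\otimes_AA_c,N)$ for all $i$, so $A_c$ fails (P1). But $A_c$ is a localization of
\[
 R\otimes_kB[X,Y]/(X^c,Y^c),
\]
so this ring fails (P1) too. It is finitely generated over $k$ with $\delta=1$ in the first case, and complete local with $\delta=2$ in the second.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The complete intersection locus of an excellent ring is open \cite{GM78}. Its complement is therefore finite if $A$ is local with $\delta(A)\le1$, or finitely generated over a field with $\delta(A)\le0$. So (i) follows from Theorem~\ref{thm:positive}. Assertion (ii) is contained in Theorem~\ref{thm:converse}.

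The rings in Proposition~\ref{prop:tame} have $\delta(A)=\dim B$. Taking for $B$ a polynomial ring in one or two variables, or a power series ring in two or three variables, gives the finite examples in (iii) and the last assertion of the theorem. Example~\ref{ex:small} gives the infinite examples for the smaller value of $\delta$. Adjoining a polynomial or power series variable to them raises $\delta$ by one, and preserves the failure of (P1) by faithful flatness.
\end{proof}

\section{Concluding Questions}

In the proof of Theorem~\ref{thm:converse}, excellence serves only to make the regular locus of each domain quotient of $A/\fp$ contain a non-empty open set.

\begin{question}
Does Theorem~\ref{thm:converse}(a) hold without assuming that $A/\fp$ is excellent?
\end{question}

Proposition~\ref{prop:tame} concerns finiteness only. It leaves open how early the stability assertion in (P2) detects complete intersections.

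\begin{question}
Is there a local ring $R$, not a complete intersection, such that $R[[X_1,X_2,X_3]]$ satisfies (P2)?
\end{question}

\end{document}
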